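\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fset}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\pyr}{pyr}
\DeclareMathOperator{\prism}{prism}

\begin{document}

\title{Characterizing large face and flag vectors for polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

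\begin{abstract}\noindent
By a theorem of Steinitz from 1906, the $f$-vectors of $3$-polytopes are the lattice points of a convex cone.

We show that this is asymptotically true in every dimension, for $f$-vectors as well as for flag vectors: There is a convex cone such that all these vectors lie within sublinear distance of it, and every large lattice point that stays away from its boundary belongs to a polytope. This settles the convexity and point density problems posed by Nevo. For $d=4$ we prove in addition that the closed convex hull of the $f$-vector set is itself a cone.

The proofs extend the separation of ``small'' from ``large'' cases that Sj\"oberg and Ziegler used for pairs of face numbers. The main new ingredient is that every large polytope has a vertex that lies in only a small fraction of its faces.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a convex polytope of dimension $d\ge3$. Its \emph{$f$-vector} $f(P)=(f_0,\dots,f_{d-1})$ lists the number of faces in each dimension. Its \emph{flag vector} $\fl(P)$ lists, for each $S\subseteq\{0,\dots,d-1\}$, the number $f_S$ of chains of faces whose set of dimensions is $S$. We write $\fset^d$ for the set of $f$-vectors of $d$-polytopes, $\Delta$ for the $d$-simplex, and $|\cdot|$ for the $\ell_1$-norm. Constants in $O(\cdot)$ depend only on~$d$.

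Steinitz \cite{Steinitz} found that $\fset^3$ consists of the lattice points in a cone. In higher dimensions the $f$-vector sets are far more irregular; for $d\ge6$ they are not even semi-algebraic \cite{SZsemi}. A more realistic goal, proposed by Ziegler \cite[Lect.~4]{ZParkCity} for $d=4$, is to describe the \emph{large} $f$-vectors. For the pairs $(f_0,f_{d-1})$, Sj\"oberg and Ziegler \cite{SZ} carried out such a program. They set the small pairs aside and generated large ones from extremal polytopes by repeated stacking and truncating, so that the only exceptional pairs are small or close to the boundary of the admissible region. For entire $f$-vectors, however, neither the admissible region nor the extremal polytopes are known, and for $d>4$ it was open whether the large $f$-vectors fill a convex region at all \cite{Nevo}. We review this in Section~\ref{sec:known}.

The first part of this paper shows that the picture from \cite{SZ} is valid for entire $f$-vectors and flag vectors, in all dimensions. By Theorem~\ref{thm:main}, the limit directions of these vectors form a convex cone, and the lattice points of this cone that do not come from polytopes are small or close to its boundary. Along the way we prove that the sum of two $f$-vectors is an $f$-vector up to a sublinear error, which Ziegler \cite{Zadd} had shown for $d=4$. We do not determine the cone; already for $d=4$ this would require a solution of the fatness problem \cite{ZICM}. (For regular CW spheres the cone is known, and there our method gives an explicit result, Theorem~\ref{thm:CW}.)

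The second part concerns $4$-polytopes. Our second main result, Theorem~\ref{thm:dim4}, says that no $f$-vector of a $4$-polytope, however small, lies outside the limit cone when its apex is placed at $f(\Delta)$. So for $d=4$ the closed convex hull of the $f$-vector set is a cone, which answers two further questions from \cite{Nevo}. For $d\ge5$ these two questions remain open.

\section{Face and flag vectors for $d$-polytopes}

\subsection{Known results and open problems}\label{sec:known}
The model for all that follows is the $3$-dimensional case.

\begin{theorem}[Steinitz \cite{Steinitz}]\label{thm:steinitz}
$\fset^3=\{(f_0,f_1,f_2)\in\Z^3: f_0-f_1+f_2=2,\ f_2\le2f_0-4,\ f_0\le2f_2-4\}$.
\end{theorem}

Let $C_d(n)$ be the cyclic $d$-polytope with $n$ vertices.

\begin{theorem}[Sj\"oberg \& Ziegler {\cite[Thm.~3.2]{SZ}}]
Let $d$ be even and let $n,m>d$ satisfy $n+m\ge\binom{3d+1}{d/2}$. Then $(n,m)$ is the pair $(f_0,f_{d-1})$ of some $d$-polytope precisely when $m\le f_{d-1}(C_d(n))$ and $n\le f_{d-1}(C_d(m))$.
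\end{theorem}

For odd $d\ge5$ there are also large exceptional pairs, which lie near the boundary \cite[Thm.~3.3]{SZ}. On entire $f$-vectors, the closest result to ours is the following.

\begin{theorem}[Ziegler \cite{Zadd}]
The limits of the rays spanned by the $f$-vectors of $4$-polytopes form a convex set.
\end{theorem}

The proof creates simplex facets by local modifications and then glues polytopes along them. It needs a ``small facet'' in the polytope or in its dual, and this step does not extend to $d>4$. Nevo lists the case $d>4$ as open, together with the following questions.

\begin{problem}[Nevo {\cite[Problem~1.2]{Nevo}}]\label{prob}
Let $d\ge4$.
\begin{enumerate}
\item[(1)] Does the closed convex hull of $\fset^d$ coincide with the smallest closed convex cone with apex $f(\Delta)$ that contains $\fset^d$?
\item[(2)] Are the rays from $f(\Delta)$ through the points of $\fset^d$ dense in this cone?
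\item[(3)] Is every point $x$ of the closed convex hull at distance $o(|x|)$ from $\fset^d$?
\end{enumerate}
\end{problem}

He asks the same for flag vectors of polytopes, and he asks (2) and (3) for flag vectors of regular CW spheres.

\subsection{Large face and flag vectors}
We treat both kinds of vectors at once: Throughout, $\varphi$ stands either for $f$ or for $\fl$. Let $\Lambda_0$ be the lattice generated by all differences $\varphi(P)-\varphi(Q)$ for $d$-polytopes $P,Q$, let $E$ be its linear span, and let $\Lambda=\varphi(\Delta)+\Lambda_0$. For $\varphi=f$, the set $\Lambda$ consists of all integer solutions of the Euler equation (see Lemma~\ref{lem:lattice}). For $\varphi=\fl$, the affine hull of $\Lambda$ is given by the generalized Dehn--Sommerville equations \cite{BayerBillera}.

\begin{definition}
The \emph{limit cone} $\cC\subseteq E$ consists of all limits of sequences $t_i\varphi(P_i)$, where the $P_i$ are $d$-polytopes and the $t_i>0$ tend to $0$.

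Let $u\in\Lambda$ and $\tilde u=u-\varphi(\Delta)$. We call $u$ \emph{polytopal} if $u=\varphi(P)$ for a $d$-polytope $P$, and \emph{exceptional} if $\tilde u\in\cC$ but $u$ is not polytopal. For $\delta>0$, we call $u$ \emph{$\delta$-central} if $\cC$ contains all points of $E$ at distance at most $\delta|\tilde u|$ from $\tilde u$.
\end{definition}

By its definition, $\cC$ is closed, it is a union of rays, and its vectors are nonnegative. We can now state our first main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\eps=\frac{2}{d(d+1)}$. For $f$-vectors as well as for flag vectors, the limit cone $\cC$ is convex and spans $E$, and the following hold.
\begin{enumerate}
\item[(i)] Every polytopal vector $u$ has distance $O(|u|^{1-\eps})$ from $\cC$.
\item[(ii)] For every $\delta>0$, all but finitely many $\delta$-central vectors in $\Lambda$ are polytopal.
\item[(iii)] If $u$ and $u'$ are polytopal, then there is a polytopal vector at distance $O(|u+u'|^{1-\eps})$ from $u+u'$.
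\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:density}
Problem~\ref{prob}\textup{(3)} has a positive answer in every dimension, for $f$-vectors and for flag vectors. Moreover, the number of polytopal vectors $u$ with $|u|\le R$ is $(\gamma+o(1))R^{\dim E}$, where $\gamma>0$ is the volume of $\{c\in\cC:|c|\le1\}$, normalized with respect to $\Lambda_0$.
\end{corollary}

In \cite{SZ}, all pairs are grown from simplicial polytopes and their duals, where stacking or truncating is cheap. We have to grow our vectors from arbitrary polytopes. The next two sections show that any large polytope can be prepared for this at a negligible cost.

\subsection{Small vertex figures}
In the join of two $n$-gons, each facet contains more than half of the vertices, and each vertex lies in more than half of the facets. Nevertheless, a vertex lies in only $O(n)$ of the roughly $4n^2$ faces. So we measure a vertex figure $P/v$ against the total number of faces.

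\begin{lemma}\label{lem:cofaces}
Let $G$ be a nonempty proper face of $P$. The number of pairs $(v,F)$, where $v$ is a vertex of $G$ and $F$ is a proper face of $P$ containing $G$, is at most $|f(P)|$.
\end{lemma}

\begin{proof}
Write $H\vee G$ for the smallest face containing $H$ and $G$. We claim that for each pair $(v,F)$ there is a face $H$ with
\[
H\cap G=\{v\}\quad\text{and}\quad H\vee G=F.
\]
Such an $H$ is nonempty and proper, and it determines the pair, so this proves the lemma.

The claim is an instance of relative complementation in face lattices (see Bj\"orner \cite{Bjorner}). We check it by induction on $\dim F$. If $F=G$, take $H=\{v\}$. Otherwise let $F'$ be a facet of $F$ containing $G$, and let $H'\subseteq F'$ be a face that works for $(v,F')$. The quotient $F/H'$ has a vertex outside its facet $F'/H'$. So $H'$ is a facet of a face $H\subseteq F$ with $H\not\subseteq F'$. Then $H\cap F'=H'$, and hence $H\cap G=\{v\}$. The face $H\vee G$ of $F$ properly contains $H'\vee G=F'$, so it equals $F$.
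\end{proof}

\begin{lemma}\label{lem:small}
Every $d$-polytope $P$ has a vertex $v$ with $|\varphi(P/v)|=O(|\varphi(P)|^{1-\eps})$.
\end{lemma}

\begin{proof}
Let $n=f_0(P)$ and $N=|\varphi(P)|$. The Upper Bound Theorem \cite{McMullen} and its version for flag vectors \cite{BilleraEhrenborg} give $\varphi(P)\le\varphi(C_d(n))$ in each coordinate. Thus $N=O(n^{d/2})$, that is, $1/n=O(N^{-2/d})$.

For flag vectors we have $\sum_v|\fl(P/v)|=\sum_{S\ni0}f_S\le N$. So some vertex satisfies $|\fl(P/v)|\le N/n=O(N^{1-2/d})$.

For $f$-vectors we count in the manner of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Consider the tuples $(v_0,\dots,v_d,F)$, where $F$ is a proper face and $v_0,\dots,v_d$ are vertices of $F$, not necessarily distinct. Put $G_i=v_0\vee\dots\vee v_i$. The $d+1$ faces $G_0\subseteq\dots\subseteq G_d$ have dimensions between $0$ and $d-1$, so $v_{i+1}\in G_i$ holds for some $0\le i\le d-1$. Once $i$ and $v_0,\dots,v_i$ are fixed, Lemma~\ref{lem:cofaces} leaves at most $N$ choices for $(v_{i+1},F)$. Therefore
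\[
\sum_F f_0(F)^{d+1}\ \le\ d\,n^dN,
\]
where the sum runs over the $N$ nonempty proper faces. By the power mean inequality,
\[
\frac1n\sum_F f_0(F)\ \le\ \frac Nn\,(d\,n^d)^{\frac1{d+1}}\ =\ N\Big(\frac dn\Big)^{\frac1{d+1}}\ =\ O(N^{1-\eps}).
\]
The left-hand side is the average number of proper faces through a vertex, and the number of proper faces through $v$ is $|f(P/v)|+1$.
\end{proof}

\subsection{Truncating and glueing}\label{sec:glue}
Let $v$ be a vertex of $P$ with vertex figure $L$, and let $P'$ arise by \emph{truncating} $v$. The chains of $P$ that avoid $v$ correspond to the chains of $P'$ that avoid the new facet and its faces. The numbers of all other chains, in $P$ and in $P'$, depend only on $L$. Truncating the apex of the pyramid over $L$ gives the prism over $L$, so
\begin{equation}\label{eq:trunc}
\varphi(P')-\varphi(P)=\varphi(\prism L)-\varphi(\pyr L).
\end{equation}
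Both terms on the right have norm $O(|\varphi(L)|)$.

We say that $v$ has \emph{level} $k$ if $L$ is a $k$-fold pyramid over a polytope $K$ of dimension $d-1-k$. Every vertex has level $0$, and the vertices of level $d-1$ are the simple ones. If $v$ has level $k<d-1$, choose a vertex $w$ of $K$. Then $L/w$ is a $k$-fold pyramid over $K/w$, and each of $P'$, $\prism L$ and $\pyr L$ has a vertex with vertex figure $\pyr(L/w)$. Hence:
\begin{itemize}
\item[(a)] If $v$ has level $k<d-1$, then $P'$, $\prism L$ and $\pyr L$ each have a vertex of level $k+1$, whose vertex figure $L'$ satisfies $|\varphi(L')|=O(|\varphi(L)|)$.
\item[(b)] If $v$ has level $d-1$, then $P'$, $\prism L$ and $\pyr L$ each have a simplex facet.
\end{itemize}

Two $d$-polytopes $P$ and $Q$ with simplex facets have a \emph{connected sum} $P\#Q$. This is a polytope whose boundary complex is obtained by identifying the two facets and deleting their interior \cite[Sect.~3.2]{RG}, \cite[Example~8.41]{Zbook}. Each of its chains comes from $P$ or from $Q$, so
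\begin{equation}\label{eq:sum}
\varphi(P\#Q)=\varphi(P)+\varphi(Q)-\kappa
\end{equation}
for a vector $\kappa$ that depends only on $d$. The case $P=Q=\Delta$ shows that $\kappa\in\Lambda$. Stacking onto a simplex facet is the case $Q=\Delta$. We define
\[
\cS=\{\varphi(P)-\kappa:\ P\text{ is a $d$-polytope with at least two simplex facets}\}\ \subseteq\ \Lambda_0 .
\]
The connected sum of two such polytopes again has two simplex facets. By \eqref{eq:sum}, the set $\cS$ is thus closed under addition, and all vectors in $\kappa+\cS$ are polytopal.

\begin{lemma}\label{lem:near}
Every polytopal vector $u$ has distance $O(|u|^{1-\eps})$ from $\cS$.
\end{lemma}

\begin{proof}
Let $u=\varphi(P)$, and take a vertex $v$ as in Lemma~\ref{lem:small}. By (a) and (b), a sequence of $d$ truncations starting at $v$ produces a simplex facet. Stacking onto it yields $d$ simplex facets. By \eqref{eq:trunc}, \eqref{eq:sum} and (a), each of these $d+1$ steps changes the vector by $O(|\varphi(P/v)|)$.
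\end{proof}

\begin{lemma}\label{lem:lattice}
The set $\cS$ generates the lattice $\Lambda_0$. For $\varphi=f$, this lattice consists of all $x\in\Z^d$ with $\sum_k(-1)^kx_k=0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by $\cS$. We have to show that $\varphi(P)-\kappa\in\Gamma$ for all $P$. If $P$ has a simplex facet, this follows from \eqref{eq:sum}, applied to $P\#\Delta$. By \eqref{eq:trunc}, it holds for $P$ whenever it holds for $P'$, $\prism L$ and $\pyr L$. So by (b) it holds for polytopes with a vertex of level $d-1$, and by (a) and downward induction on the level it holds for all polytopes.

For the second statement (compare \cite{Zadd}), encode a polytope by the polynomial $\sum_Ft^{\dim F+1}$, summed over all its faces. For $1\le k\le d$, let $T_k$ be the $(d-k)$-fold pyramid over the bipyramid over a $(k-1)$-simplex, so that $T_1=\Delta$. Its polynomial is
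\[
(1+t)^{d+1}+t(1+t)^d-t^k(1+t)^{d-k+1}.
\]
Hence $f(T_{k+1})-f(T_k)$ corresponds to $t^k(1+t)^{d-k}$, for $1\le k\le d-1$. These polynomials form a $\Z$-basis for the integer polynomials of degree at most $d$ that vanish at $0$ and at $-1$.
\end{proof}

\subsection{Construction of polytopal vectors}
It remains to see that repeated glueing leaves no large holes. For this we use a result on semigroups due to Kaveh and Khovanskii \cite{KK}, whose short proof we include.

\begin{lemma}\label{lem:semigroup}
Let $\cS$ be a set that is closed under addition and generates a lattice $\Lambda_0$. Let $K$ be a compact subset of the interior, relative to the span of $\Lambda_0$, of the closed convex cone generated by $\cS$. Then all but finitely many nonzero $x\in\Lambda_0$ with $x/|x|\in K$ belong to $\cS$.
\end{lemma}

\begin{proof}
A convex set and its closure have the same interior. By compactness, we can thus choose $s_1,\dots,s_r\in\cS$ that generate $\Lambda_0$ and whose cone contains $K$ in its interior. For some $\eta>0$ this cone still contains $K-\eta\sum_is_i$. So each $x$ under consideration can be written as $\sum_i\lambda_is_i$ with real $\lambda_i\ge\eta|x|$. The remainder $x-\sum_i\lfloor\lambda_i\rfloor s_i$ lies in a fixed finite subset of $\Lambda_0$. Hence it is an integer combination of the $s_i$ with coefficients at least $-M$, where $M$ does not depend on $x$. If $\eta|x|\ge M+2$, then $x$ is a positive integer combination of the $s_i$.
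\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cC'$ be the closed convex cone generated by $\cS$. By Lemma~\ref{lem:lattice} it spans $E$. We show that $\cC=\cC'$.

For $s\in\cS$, the vectors $\kappa+ks$ with $k\ge1$ are polytopal, so the ray through $s$ lies in $\cC$. Every positive rational combination of elements of $\cS$ lies on such a ray, and $\cC$ is closed. Hence $\cC'\subseteq\cC$. Conversely, let $t_iu_i\to c$ with polytopal $u_i$ and $t_i\to0$. By Lemma~\ref{lem:near}, the distance from $t_iu_i$ to $\cC'$ is $O(t_i^{\eps}\,|t_iu_i|^{1-\eps})$, which tends to $0$. So $c\in\cC'$.

Part (i) now follows from Lemma~\ref{lem:near}. For (ii), let $K$ be the set of unit vectors in $E$ whose closed $\delta$-neighborhood in $E$ is contained in $\cC$. By Lemma~\ref{lem:semigroup}, all but finitely many $\delta$-central $u\in\Lambda$ satisfy $\tilde u\in\cS$. For these, $u-\kappa=\tilde u+(\varphi(\Delta)-\kappa)$ lies in $\cS$, so $u$ is polytopal. For (iii), approximate $u$ and $u'$ by $s,s'\in\cS$ according to Lemma~\ref{lem:near}, and take $\kappa+s+s'$.
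\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $x=\sum_i\lambda_iu_i$ be a convex combination of polytopal vectors, and put $R=|x|=\sum_i\lambda_i|u_i|$. Since $\cC$ is convex and $t\mapsto t^{1-\eps}$ is concave, part (i) yields a point $c\in\cC$ with $|x-c|=O(R^{1-\eps})$. By continuity, such a point exists for every $x$ in the closed convex hull.

Fix a unit vector $c_0$ whose $\rho$-neighborhood in $E$ lies in $\cC$, for some $\rho>0$, and let $0<\eta<1$. The $\eta\rho R$-neighborhood of $c+\eta Rc_0$ in $E$ lies in $\cC$. Choose $u\in\Lambda$ such that $\tilde u$ has distance $O(1)$ from $c+\eta Rc_0$. For large $R$ we have $R/2\le|\tilde u|\le3R$, and $u$ is $(\eta\rho/6)$-central. So by (ii), $u$ is polytopal for large $R$, while $|x-u|\le\eta R+O(R^{1-\eps})$. As $\eta$ was arbitrary, this proves the first statement.

For the second statement, rescale by $1/R$. For any fixed $\delta>0$ and large $R$, the polytopal vectors are contained in the $\delta$-neighborhood of $\cC$ by (i), and they include all but boundedly many $\delta$-central vectors by (ii). The boundary of a convex set has volume zero, so the claim follows by letting $\delta\to0$.
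\end{proof}

\subsection{Flag vectors of regular CW spheres}
The flag vector of a regular CW $(d-1)$-sphere $X$ is encoded by its $\cc\dd$-index $\Phi(X)=\cc^d+\sum_wa_ww$. Here $w$ runs through the words other than $\cc^d$ of degree $d$ in noncommuting variables $\cc$ and $\dd$, of degrees $1$ and $2$. The $a_w$ are integers, and they are nonnegative by Karu's theorem \cite{Karu}. For $d=4$ the possible $\cc\dd$-indices were characterized by Murai and Nevo \cite{MuraiNevo}. The following asymptotic converse to Karu's theorem answers (2) and (3) of Problem~\ref{prob} for CW spheres.

\begin{theorem}\label{thm:CW}
For $d\ge3$ and $\delta>0$, all but finitely many polynomials $\cc^d+\sum_wa_ww$ with positive integer coefficients satisfying $\min_wa_w\ge\delta\sum_wa_w$ are $\cc\dd$-indices of regular CW $(d-1)$-spheres.
\end{theorem}

\begin{proof}
All spheres in this proof are piecewise linear. A sphere is \emph{dihedral} if it has two cells in each dimension, and a cell is dihedral if its boundary is. As suggested in \cite{Nevo}, we glue along dihedral facets. This turns spheres $X$ and $X'$ into a sphere with $\cc\dd$-index $\Phi(X)+\Phi(X')-\cc^d$. So the set $\cS$ of all $\Phi(X)-\cc^d$, for spheres $X$ with at least two dihedral facets, is closed under addition. By Lemma~\ref{lem:semigroup}, it suffices to show that each word $w\ne\cc^d$ lies in the group and in the closed convex cone generated by $\cS$.

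We use Stanley's join \cite{Stanley}, in which all cells of the first factor lie below all cells of the second one. It multiplies $\cc\dd$-indices; a pair of points has index $\cc$, and an $m$-gon $Q_m$ has index $\cc^2+(m-2)\dd$. Write $w=\cc^a\dd w'$. Let $D$ be the join of $a$ pairs of points, and let $Y$ be a join that has a pair of points for each $\cc$ and a polygon for each $\dd$ in $w'$. In $D*Q_m*Y$, the cells coming from the edges of $Q_m$ are dihedral. If $w'$ is empty, these are facets.

Otherwise we create dihedral facets by ``unzipping'' \cite{MuraiNevo}. Let $\sigma$ be a dihedral $i$-cell in the boundary of an $(i+1)$-cell $\tau$. A new $i$-cell inside $\tau$ with boundary $\partial\sigma$ cuts $\tau$ into a dihedral $(i+1)$-cell and a copy of $\tau$. The additional chains consist of faces of the new dihedral cell and of cells above $\tau$. So the change in the flag vector depends only on $i$ and on the poset of cells above $\tau$. We start with an edge of $Q_m$, apply this step along a fixed maximal chain of $Y$, and finally split the resulting dihedral facet once more. This gives two dihedral facets, and the total change does not depend on $m$.

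Thus $\cS$ contains $s+m\,\cc^a\dd\,\Phi(Y)$ for all $m\ge3$, with $s$ independent of $m$. Hence $\cc^a\dd\,\Phi(Y)$ lies in the group and in the closed cone. Taking differences with respect to the size of each polygon in $Y$ shows that $w$ lies in the group. Letting these sizes tend to infinity shows that $w$ lies in the closed cone.
\end{proof}

\section{The $f$-vector cone for $4$-polytopes}

From now on $d=4$ and $\varphi=f$. We describe $f(P)-f(\Delta)$ by the coordinates
\[
x=f_0-5,\qquad y=f_3-5,\qquad z=f_1-f_0-5=f_2-f_3-5 .
\]
Duality exchanges $x$ and $y$. The \emph{fatness} of $P\neq\Delta$ is $\frac{f_1+f_2-20}{f_0+f_3-10}=1+\frac{2z}{x+y}$.

\begin{theorem}\label{thm:dim4}
Every $4$-polytope $P$ satisfies $f(P)-f(\Delta)\in\cC$. Consequently, the closed convex hull of $\fset^4$ is the cone $f(\Delta)+\cC$, and all three questions of Problem~\ref{prob} have positive answers for $d=4$.
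\end{theorem}

In particular, whatever fatness is attained by one $4$-polytope is approached by arbitrarily large ones. We rely on two known facts.
\begin{enumerate}
\item[(F1)] Every $4$-polytope satisfies
\begin{equation}\label{eq:bayer}
x\ge0,\quad y\ge0,\quad z\ge x,\quad z\ge y,\quad 4z\ge3(x+y);
\end{equation}
see Bayer \cite{Bayer} and \cite{ZICM}.
\item[(F2)] For even $n\ge4$ and $r\ge2$, Ziegler's projected products of polygons \cite{Zproj} are $4$-polytopes with $f$-vector $\frac14n^{r-1}(4n,\,4rn,\,5rn-6n+4r,\,rn-2n+4r)$.
\end{enumerate}
Cyclic polytopes, stacked polytopes and projected products show that $\cC$ contains the vectors $(x,y,z)=(0,1,1)$, $(1,3,3)$ and $(0,1,4)$. By duality it also contains $(1,0,1)$, $(3,1,3)$ and $(1,0,4)$. These six vectors generate the cone
\[
\cB=\{(x,y,z): \eqref{eq:bayer}\text{ holds and } z\le4(x+y)\},
\]
so $\cB\subseteq\cC$. It remains to treat the polytopes with $z>4(x+y)$, that is, of fatness larger than~$9$. We first show that these cannot be small. As in \cite{Bayer} and \cite[Sect.~2.2]{SZ}, we count the non-edges in the facets.

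\begin{lemma}\label{lem:notsmall}
A $4$-polytope with $z>4(x+y)$ has at least $39$ vertices and at least $39$ facets.
\end{lemma}

\begin{proof}
Put $n=f_0$, $m=f_3$ and $Z=z+5$. By duality we may assume $n\le m$. The hypothesis reads $Z\ge4m+u$ with $u=4n-34$. From $8n-34\le Z\le\binom n2-n$ and $n\ge5$ we get $n\ge15$, so $0<u<4n$.

A facet with $k$ two-dimensional faces and $p$ vertices satisfies $p-3\ge\frac k2-1\ge1$. It has at most $3p-6$ edges, and hence at least $\binom{p-3}2\ge\binom{k/2-1}2$ non-edges. The average of $\frac k2-1$ over all facets is $Z/m$. A non-edge spans a face of dimension at least $2$, so it lies in at most two facets. By convexity,
\[
\binom n2\ \ge\ n+Z+\frac m2\binom{Z/m}2 .
\]
Therefore
\[
2n^2-6n\ \ge\ 3Z+\frac{Z^2}m\ \ge\ 28m+11u+\frac{u^2}m .
\]
The right-hand side increases with $m$ for $m\ge n$, and for $m=n$ it exceeds $88n-646$. Thus $n^2-47n+323>0$, which fails for $15\le n\le38$.
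\end{proof}

The modifications from Section~\ref{sec:glue} are too expensive here, since we may lose nothing at all. Instead we \emph{double} $P$ at a vertex $v$, which is the dual of a connected sum of a polytope with its mirror image. Send a hyperplane that meets $P$ only in $v$ to infinity. This turns $P$ into a polyhedron whose unbounded faces are all parallel to one ray, say vertical. Intersect it with its reflection in a horizontal hyperplane that passes above all its vertices. The resulting polytope $P'$ has two copies of each face of $P$ that misses $v$, and one face for each proper face that strictly contains $v$. If $v$ lies in $a+4$ edges and $b+4$ facets, we obtain $|f(P')|\le2|f(P)|$ and
\begin{equation}\label{eq:double}
(x',y',z')=2(x,y,z)+(3,\,1-b,\,3-a).
\end{equation}
Theorem~\ref{thm:steinitz}, applied to $P/v$, gives $a\le2b$. Dually, we can double $P$ at a facet.

\begin{lemma}\label{lem:double}
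Let $p,q\ge4$ and $\alpha=px+qy-z$. If $P$ is a $4$-polytope with $\alpha(P)<0$, then there is a $4$-polytope $P'$ with $\alpha(P')\le2\alpha(P)$ and $|f(P')|\le2|f(P)|$.
\end{lemma}

\begin{proof}
By duality we may assume $p\le q$. Let $B+4$ be the largest number of facets at a vertex of $P$, and let $B'+4$ be the largest number of vertices of a facet. By \eqref{eq:double}, doubling at a vertex with $b=B$ gives
\[
\alpha(P')-2\alpha(P)\ \le\ 3p+q-3-(q-2)B,
\]
and there is a dual estimate for doubling at a facet. So we are done unless
\begin{align}
(q-2)B&<3p+q-3\quad\text{and}\label{eq:B}\\
(p-2)B'&<3q+p-3.\label{eq:Bdual}
\end{align}
Assume that both inequalities hold. We will derive $px+qy\ge z$, which contradicts $\alpha(P)<0$.

Put $Z=z+5$. Each vertex lies in at most $2B+4$ edges. Together with the dual statement, this gives
\[
Z\le(B+1)f_0\quad\text{and}\quad Z\le(B'+1)f_3 .
\]
From \eqref{eq:B} we get $B<\frac{4q-3}{q-2}\le\frac{13}2$, so $B\le6$. Since $z>4(x+y)$, Lemma~\ref{lem:notsmall} yields $f_0,f_3\ge39$, and hence $Z>277$.

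If $B'\le6$, then
\[
px+qy\ \ge\ 4(f_0+f_3-10)\ \ge\ \tfrac87Z-40\ \ge\ Z-5 .
\]

Now let $B'\ge7$. Then \eqref{eq:Bdual} implies both $3q>6p-11$ and $3q>2B'-1$. If $B=6$, then \eqref{eq:B} reads $5q<3p+9$. Together with $3q>6p-11$ this gives $21p<82$, contrary to $p\ge4$. Hence $B\le5$, and $px\ge\frac23Z-20$. Furthermore $q>\frac{2B'-1}3\ge\frac{13}{24}(B'+1)$, so
\[
qy=qf_3\big(1-\tfrac5{f_3}\big)\ \ge\ \tfrac{13}{24}Z\cdot\tfrac{34}{39}\ =\ \tfrac{17}{36}Z .
\]
Altogether, $px+qy\ge\frac{41}{36}Z-20\ge Z-5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim4}]
Suppose that the vector $(x,y,z)$ of $P$ is not in $\cC$. By Theorem~\ref{thm:main}, $\cC$ is a closed convex cone. So there is a linear function $\alpha$ that is nonnegative on $\cC$ and has $\alpha(P)<0$.

By (F1) and $\cB\subseteq\cC$ we have $z>4(x+y)$, while $(x,y,4(x+y))\in\cB$. Hence the coefficient of $z$ in $\alpha$ is negative, and we may scale so that $\alpha=px+qy-z$. Evaluation at $(1,0,4)$ and $(0,1,4)$ shows that $p,q\ge4$.

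Repeated application of Lemma~\ref{lem:double} produces $4$-polytopes $P_k$ with
\[
\alpha(P_k)\le2^k\alpha(P)\quad\text{and}\quad|f(P_k)|\le2^k|f(P)| .
\]
A subsequence of $2^{-k}f(P_k)$ converges to some $c\in\cC$, and $\alpha(c)\le\alpha(P)<0$. This is a contradiction. Thus $\fset^4\subseteq f(\Delta)+\cC$.

Conversely, if $t_if(P_i)\to c$ with $t_i\to0$, then $f(\Delta)+c$ is the limit of the convex combinations $(1-t_i)f(\Delta)+t_if(P_i)$. So the closed convex hull of $\fset^4$ is $f(\Delta)+\cC$, and each ray of this cone is a limit of rays through $f$-vectors. This answers (1) and (2); part (3) is Corollary~\ref{cor:density}.
\end{proof}

\paragraph{Remark.}
Since $\cB\subseteq\cC$, Theorem~\ref{thm:main} has an explicit consequence for $d=4$: For every $\delta>0$, all but finitely many triples $(x,y,z)$ of positive integers with
\[
\min\{x,\ y,\ z-x,\ z-y,\ 4z-3x-3y,\ 4x+4y-z\}\ \ge\ \delta(x+y)
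\]
come from $4$-polytopes.

The restriction to $\delta$-central vectors in Theorem~\ref{thm:main}(ii) cannot be dropped for any $d\ge4$. Indeed, the limit direction of the cyclic polytopes is spanned by a lattice vector in $\cC$ whose $f_0$-coordinate is zero. Adding large multiples of it to an interior lattice point of $\cC$ gives interior lattice points that violate the Upper Bound Theorem. So, just as for the pairs in \cite{SZ}, there are arbitrarily large exceptional vectors near the boundary.

\end{document}
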